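\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Ub}{\overline{U}}
\newcommand{\OPTV}{\mathrm{OPT}^{V}}
\newcommand{\OPTU}{\mathrm{OPT}^{U}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\feas}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof for Combinatorial Pen Testing\\(or Consumer Surplus from One Inequality)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A pen can be checked for ink only by writing with it, and the ink used in checking is lost. Ganesh and Hartline showed that a $\gamma$-approximate deferred-acceptance auction yields an algorithm for selecting pens that is $\gamma$-approximate for the optimal consumer surplus, and that loses only a further factor $(1+o(1))\ln n$ against an algorithm that sees the ink levels.

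We give a short, self-contained proof of this theorem. The logarithmic factor comes from one single-agent inequality, proved by one differentiation, and equals $1+\ln n$ in general and $1+\ln(n/k)$ for selecting $k$ pens. For the second of the two guarantees, even virtual values can be avoided. The same calculation confirms their conjecture on selecting one pen online.
\end{abstract}

\section{Introduction}

In the pen testing problem of \citet{QV}, we face $n$ pens whose ink levels are drawn from known distributions. We learn about a pen by writing with it, and we are rewarded with the ink that remains in the pen we keep. \citet{GH} let the algorithm keep any feasible set of pens, and observed that it then behaves like an ascending-price, or deferred-acceptance, auction. Ink levels are values, spent ink is payment, and remaining ink is consumer surplus.

They measure an algorithm against two benchmarks. The \emph{omniscient benchmark} $\OPTV$ is the expected ink in the best feasible set, which is the optimal surplus of an auction. The \emph{standard benchmark} $\OPTU$ is the optimal expected consumer surplus of a sealed-bid auction. Write $\zeta=\OPTV/\OPTU$. We prove their main result (Theorem~1 and Corollary~1 in the arXiv version, whose numbering we use) in the following form.

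\begin{theorem}\label{thm:main}
Consider $n$ pens with independent ink levels of finite mean, and any feasibility constraint.
\begin{enumerate}
\item[(a)] Suppose that, for every product distribution of values with finite means, some deferred-acceptance auction obtains a $1/\gamma$ fraction of the optimal expected surplus.\footnote{This is the hypothesis that the proof in \citet{GH} uses. If an auction is already $\gamma$-approximate for \emph{consumer} surplus, its prices can serve as tests directly.} Then there is a pen testing algorithm whose expected remaining ink $\ALG$ satisfies
\[
\OPTU\le\gamma\,\ALG\qquad\text{and hence}\qquad\OPTV\le\gamma\,\zeta\,\ALG .
\]
\item[(b)] $\zeta\le1+\ln n$. More generally, $\zeta\le1+\ln(1/\eps)$ if some lottery over feasible sets includes each pen with probability at least $\eps>0$.
\end{enumerate}
\end{theorem}

Part (a) rests on the ironed virtual values of \citet{Mye}, which \citet{HR} adapted to consumer surplus. We keep the virtual-pricing algorithm of \citet{GH}, itself modelled on \citet{FHL}, and prove the few facts it needs from scratch.

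Most of the original work goes into part (b). Logarithmic bounds were first proved by \citet{HR} for identical goods and by \citet{FTTZ} in terms of the number of outcomes. \citet{GH} compare the surplus $V(\theta)$ and the ironed consumer surplus $\Ub(\theta)$ of one agent who is served with probability $\theta$. By solving a worst-case program for regular distributions and extending it to irregular ones, they get $V(\theta)\le(1-\ln\theta)\,\Ub(\theta)$. This factor is unbounded as $\theta\to0$, so they modify the efficient auction with the buffering theorem of \citet{HT}, and then invoke a theorem of \citet{AFHHM}. Identical goods need a separate argument through the correlation gap.

Recently \citet{Ezra} obtained the sharp factor $H_n=\sum_{j\le n}1/j$ with a prior-free truthful mechanism, and also gave a Bayesian reduction from welfare algorithms.\footnote{Our comparison is with the stated results of that preprint, not its full text. Its Bayesian reduction may overlap with Section~\ref{sec:direct}.} That factor is smaller than $1+\ln n$, by less than $1/2$, so we claim only a new proof of the general bound. With either earlier bound, the route to pens has two constructions: an auxiliary mechanism that certifies $\zeta$, and the virtual-pricing algorithm that is actually run.

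We remove the auxiliary mechanism by allowing an additive error in the single-agent comparison. For an agent of mean value $\mu$,
\[
V(\theta)\;\le\;\eps\mu+\ln(1/\eps)\,\Ub(\theta)\qquad\text{for every }\theta .
\]
The coefficients do not depend on $\theta$, so we can sum this over the agents of the unmodified efficient allocation. The additive errors total at most the value of a lottery. That is the whole proof of (b), for identical goods as well.

The calculation behind this inequality has two further uses, neither needed for Theorem~\ref{thm:main}. First, it gives the guarantee $\gamma(1+\ln n)$ against the omniscient benchmark with no virtual values, no ironing and no sealed-bid auction at all. This is the guarantee stated in all the pen testing corollaries of \citet{GH}. Second, it gives the ratio $H_n+1$ for selecting one pen online, which they proved for identical distributions and conjectured, asymptotically, in general. Table~\ref{tab} collects the bounds.

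\begin{table}[ht]
\centering
\begin{tabular}{lcc}
\hline
Environment & \citet{GH} & This paper\\
\hline
Any constraint with a $\gamma$-approximate auction & $\gamma\ln n$ & $\gamma(1+\ln n)$\\
Select $k=o(n)$ & $\ln\frac nk$ & $1+\ln\frac nk$\\
Select $k=\Theta(n)$ & $2.27\,(0.577+\ln\frac nk)$ & $1+\ln\frac nk$\\
Select $1$ online, given order & $2\ln n$ & $H_n+1$\\
Select $1$ online, chosen order & $\frac e{e-1}\ln n$ & $H_n+1$\\
\hline
\end{tabular}
\caption{Upper bounds on $\OPTV/\ALG$. The middle column omits factors $1+o(1)$. The first row also follows, with $H_n$ in place of $1+\ln n$, from Theorem~\ref{thm:main}(a) and \citet{Ezra}.}
\label{tab}
\end{table}

\textbf{Paper Organization.}
Section~\ref{sec:model} sets up the model and proves Theorem~\ref{thm:main}(a). Section~\ref{sec:gap} proves Theorem~\ref{thm:main}(b). Section~\ref{sec:direct} gives the algorithm without virtual values, and Section~\ref{sec:online} treats the online problem.

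\section{Pen Testing and Deferred-Acceptance Auctions}\label{sec:model}

This section defines the two problems and converts auctions into pen testing algorithms.

\begin{definition}
Pen $i\in\{1,\dots,n\}$ has ink $v_i\ge0$, drawn independently from a known distribution $F_i$ with finite mean $\mu_i$. An algorithm writes with the pens adaptively. After writing with pen $i$ for a total time $p$, it sees whether $v_i>p$, and the pen holds $(v_i-p)^+$.\footnote{This is the success condition of \citet{QV}. \citet{GH} use $v_i\ge p$ and assume that $F_i$ takes every value in $(0,1)$, so that it has no atoms and the two conditions agree almost surely. We allow atoms.} Finally it selects a set from a feasible family $\feas$ and earns the ink left in that set.
\end{definition}

We delete any pen that lies in no feasible set.

\begin{definition}[cf.\ \citealp{MS}]
A \emph{deferred-acceptance auction} gives each agent a price, initially zero. In successive stages it raises prices, depending on the history and on random coins. An agent drops out for good when her price exceeds her value. The auction ends by selecting a feasible set of remaining agents, who pay their current prices.
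\end{definition}

The \emph{surplus} of a mechanism is the expected total value of the selected agents, and its \emph{consumer surplus} is the surplus less expected payments. The benchmark $\OPTU$ is the largest consumer surplus of any mechanism with nonnegative payments, in Bayes--Nash equilibrium. We ignore events of probability zero.

\subsection{Cutoffs and Virtual Values}

We use quantile curves in the manner of \citet{BR}, omitting the index $i$ when discussing one agent. For $q>0$ let $v(q)=\min\{p\ge0:1-F(p)\le q\}$. This function is non-increasing and right-continuous, and it vanishes for $q\ge1$. We generate the agent's value as $v(q)$, where her \emph{quantile} $q$ is uniform on $(0,1)$. For $\theta>0$ define
\[
V(\theta)=\int_0^\theta v(t)\,dt,\qquad U(\theta)=V(\theta)-\theta\,v(\theta)=\E\big[(v(q)-v(\theta))^+\big],
\]
and put $V(0)=U(0)=0$. Then $V$ is concave and continuous, $U$ is non-decreasing and right-continuous, $U\le V$, and both equal $\mu$ on $[1,\infty)$.

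Let $\Ub$ be the least concave majorant of $U$ on $[0,\infty)$. Since $U\le\Ub\le V$, it is continuous, starts at $0$ and equals $\mu$ on $[1,\infty)$. Hence $\Ub(\theta)=\int_0^\theta w(t)\,dt$ for a non-increasing $w\ge0$. We call $w(q)$ the agent's \emph{virtual value}; its mean is $\mu$. The \emph{virtual surplus} of a selection is the expected total virtual value selected, and is at most
\[
W=\E\Big[\max_{P\in\feas}\sum_{i\in P}w_i(q_i)\Big].
\]

A rule for selecting a feasible set is a \emph{cutoff rule} if, for each $i$, the coins and the other quantiles determine a number $\theta_i\in[0,1]$ such that $i$ is selected when $q_i<\theta_i$ and not when $q_i>\theta_i$. Charging a selected agent $v_i(\theta_i)$ makes the rule a truthful auction, since her price does not depend on her report. (For a value at an atom, the auction draws a consistent quantile.) As $\theta_i$ is independent of $q_i$, the surplus, consumer surplus and virtual surplus of a cutoff rule are respectively
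\begin{equation}\label{eq:three}
\sum_i\E\,V_i(\theta_i),\qquad\sum_i\E\,U_i(\theta_i),\qquad\sum_i\E\,\Ub_i(\theta_i).
\end{equation}

We meet two kinds of cutoff rule. In both, agent $i$ has a weight that is non-increasing in $q_i$.
\begin{enumerate}
\item Select a feasible set of maximum weight, breaking ties in a fixed order. Raising the weight of a selected agent keeps her selected.
\item Run a deferred-acceptance auction with the weights as values. Consider the run in which $i$ never drops out. If it selects her at price $\lambda$, then the actual run selects her, at that price, exactly when her weight is at least $\lambda$. Otherwise she is never selected.
\end{enumerate}

The next two lemmas are the standard facts about ironing \citep{Mye,HR}.

\begin{lemma}\label{lem:iron}
If $U(\theta)<\Ub(\theta)$, then $0<\theta<1$ and $w$ is constant near $\theta$. Hence, for a cutoff rule that depends only on virtual values and coins, consumer surplus equals virtual surplus.
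\end{lemma}

\begin{proof}
The curves agree at $0$ and on $[1,\infty)$. If $U(\theta)<\Ub(\theta)$, then $U(\theta+\delta)<\Ub(\theta-\delta)$ for some $\delta>0$, by right-continuity of $U$ and continuity of $\Ub$. The chord of $\Ub$ over $[\theta-\delta,\theta+\delta]$ then lies above $U$, so by minimality $\Ub$ equals this chord. A rule that sees only $w$ has no cutoff inside an interval where $w$ is constant, so the last two sums in \eqref{eq:three} agree.
\end{proof}

\begin{lemma}\label{lem:opt}
$\OPTU=W$.
\end{lemma}

\begin{proof}
Maximizing total virtual value is a cutoff rule, and its consumer surplus is $W$ by Lemma~\ref{lem:iron}.

Conversely, fix any mechanism and one agent. Her equilibrium utility at value $x$ is $h(x)=\sup(ax-b)$, over the winning probabilities $a\in[0,1]$ and expected payments $b\ge0$ available to her. So $h$ is convex, $h(0)\le0$, and her winning probability is at least the left derivative $h'(x)\in[0,1]$. Take an independent random price $p\in[0,\infty]$ with $\Pr[p<x]=h'(x)$ for $x>0$. Then $h(x)\le\E(x-p)^+$. For fixed $p$, put $\theta=1-F(p)$. Then $v(q)>p$ exactly when $q<\theta$, and therefore
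\[
\E(v(q)-p)^+\le U(\theta)\le\Ub(\theta)=\E\big[w(q)\,\mathbf 1\{v(q)>p\}\big].
\]
Averaging over $p$ and using $w\ge0$, her expected utility is at most $\E[w(q)\,\mathbf 1\{\text{she wins}\}]$. These terms sum to at most $W$.
\end{proof}

\subsection{From Auctions to Pen Testing Algorithms}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Take a $\gamma$-approximate auction for the independent values $w_i(q_i)$. Let $\theta_i(\lambda)=\sup\{q\in(0,1):w_i(q)\ge\lambda\}$, with $\sup\emptyset=0$. When the auction raises the price of $i$ to $\lambda>0$, write with pen $i$ up to total time $v_i(\theta_i(\lambda))$, and report that $i$ stays if the pen still has ink. (If $\theta_i(\lambda)=0$, she drops out.) These times are non-decreasing in $\lambda$.

The reports are correct, that is, the pen survives exactly when $q_i<\theta:=\theta_i(\lambda)$. Survival clearly requires $q_i<\theta$. Conversely, if $q_i<\theta$, then $w_i\ge\lambda>0$ on $(0,\theta)$ and Lemma~\ref{lem:iron} give $U_i(q_i)\le\Ub_i(q_i)<\Ub_i(\theta)=U_i(\theta)$, which forces $v_i(q_i)>v_i(\theta)$.

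Select the auction's winners. This is a cutoff rule that depends only on virtual values and coins. A pen selected at price $\lambda\ge0$ has cutoff $\theta_i(\lambda)$ and has lost $v_i(\theta_i(\lambda))$ ink, which is its payment under the rule. So $\ALG$ is the rule's consumer surplus. By Lemma~\ref{lem:iron} this is the auction's surplus on the virtual values, which is at least $W/\gamma=\OPTU/\gamma$.
\end{proof}

\section{Surplus versus Consumer Surplus}\label{sec:gap}

We prove one inequality for a single agent and then sum it.

\subsection{One Agent}

\begin{lemma}\label{lem:key}
For all $\theta\in[0,1]$ and $\eps\in(0,1]$,
\begin{equation}\label{eq:key}
V(\theta)\;\le\;\eps\mu+\int_\eps^1U(\theta/s)\,ds\;\le\;\eps\mu+\ln(1/\eps)\,\Ub(\theta).
\end{equation}
\end{lemma}

\begin{proof}
We may assume $\theta>0$. The function $s\mapsto sV(\theta/s)$ is Lipschitz on $[\eps,1]$, with derivative $V(\theta/s)-(\theta/s)\,v(\theta/s)=U(\theta/s)$ almost everywhere. It equals $V(\theta)$ at $s=1$ and is at most $\eps\mu$ at $s=\eps$. This gives the first inequality. For the second, $U(\theta/s)\le\Ub(\theta/s)\le\Ub(\theta)/s$, because $\Ub$ is concave and $\Ub(0)=0$.
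\end{proof}

For $\eps=\theta$, the first step is the integral formula in Lemma~2 of \citet{GH}, and \eqref{eq:key} recovers their factor $1-\ln\theta$, since $\theta\mu\le\Ub(\theta)$. The gain comes from choosing $\eps$ independently of $\theta$.

\subsection{Many Agents}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $\theta_i$ be the cutoffs of the rule that maximizes total value. By \eqref{eq:three} and \eqref{eq:key},
\[
\OPTV=\sum_i\E\,V_i(\theta_i)\;\le\;\eps\sum_i\mu_i+\ln(1/\eps)\sum_i\E\,\Ub_i(\theta_i)\;\le\;\big(1+\ln(1/\eps)\big)\,W .
\]
The last step holds because $\eps\sum_i\mu_i$ is at most the virtual surplus of the lottery, and $\sum_i\E\,\Ub_i(\theta_i)$ is the virtual surplus of the value-maximizing rule. By Lemma~\ref{lem:opt}, $W=\OPTU$. Finally, $\eps=1/n$ is always available: pick a uniformly random pen and a feasible set containing it.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. When any $k$ pens are feasible, a uniformly random $k$-set gives $\eps=k/n$. Thus $\zeta\le1+\ln(n/k)$, which implies both cases of Theorem~8 of \citet{GH}.

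\section{Pen Testing without Virtual Values}\label{sec:direct}

For the omniscient guarantee alone, the first inequality of \eqref{eq:key} can be turned directly into an algorithm. The auction then has to be good only on the actual distributions. The algorithm picks a scale at random, as do those of \citet{HR}, \citet{QV} and \citet{ESS}. It feeds the auction surrogate values with the original distribution, as in \citet{HL}.

\begin{theorem}\label{thm:direct}
Let the $F_i$ be continuous and let $\eps$ be as in Theorem~\ref{thm:main}(b). If a deferred-acceptance auction has surplus $S$ on these distributions, then some pen testing algorithm has $\ALG\ge S/(1+\ln(1/\eps))$.
\end{theorem}

\begin{proof}
Fix $s\in[\eps,1]$. Independently mark each pen \emph{live} with probability $s$. Put $\tilde q_i=s\,q_i$ for a live pen, and draw $\tilde q_i$ uniformly from $(s,1)$ for any other. The $\tilde q_i$ are independent and uniform on $(0,1)$.

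Run the auction on the values $v_i(\tilde q_i)$ and select its winners. Agent $i$ accepts a price $p$ when $\tilde q_i<\theta:=1-F_i(p)$. If her pen is not live, we already know the answer. If it is live, the question is whether $q_i<\theta/s$, and we answer it by writing up to total time $v_i(\theta/s)$. This time is non-decreasing in $p$.

The cutoff $\theta_i$ for $\tilde q_i$ has the same distribution as in the original auction, and is independent of $q_i$ and of the mark of $i$. A live pen therefore contributes $\E\,U_i(\theta_i/s)$, and the expected remaining ink $A(s)$ is at least $s\sum_i\E\,U_i(\theta_i/s)$. By \eqref{eq:three} and \eqref{eq:key},
\[
S=\sum_i\E\,V_i(\theta_i)\le\eps\sum_i\mu_i+\int_\eps^1A(s)\,\frac{ds}{s}.
\]
With probability $1/(1+\ln(1/\eps))$, select by the lottery and test nothing. Otherwise run the procedure above, with $s\in[\eps,1]$ drawn with density proportional to $1/s$. This earns at least the right-hand side divided by $1+\ln(1/\eps)$.
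\end{proof}

Both of our conversions approach the pens in the order in which the auction approaches the agents, so online auctions become online algorithms. Either one therefore gives the ratio $\gamma(1+\ln n)$ for the auctions listed in Section~4 of \citet{GH}, reading continuous clocks as limits of small increments. These have $\gamma=1$ for matroids, $\gamma=2$ for knapsacks, $\gamma=O(\log\log m)$ for downward-closed families with $m$ maximal sets, and $\gamma=2$ or $e/(e-1)$ for online matroids with a given or chosen order.

\section{The Online Single-Pen Environment}\label{sec:online}

Now the pens arrive one at a time, each must be kept or discarded before the next arrives, and only one may be kept. For exponential ink levels, no algorithm has a ratio better than $H_n$ \citep[Fact~1]{QV}. We come within an additive $1$ of this for all distributions, using a threshold in the style of \citet{SC}.

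\begin{theorem}
There are test times, fixed in advance, such that keeping the first pen to survive its test gives $\OPTV\le(H_n+1)\,\ALG$ for every arrival order.
\end{theorem}

\begin{proof}
Assume that some $\mu_i>0$, and let $\phi_i(\lambda)=\max_{t\in[0,1]}(U_i(t)-\lambda t)$. The maximum is attained because $U_i$ is upper semicontinuous. Each $\phi_i$ is continuous, nonnegative and non-increasing, with $\phi_i(0)=\mu_i$. So some $\tau>0$ satisfies $\sum_i\phi_i(\tau)=\tau$.

Let $t_i$ attain $\phi_i(\tau)$. Test pen $i$ for time $v_i(t_i)$, or skip it if $t_i=0$. It survives with probability exactly $t_i$, since any $t<t_i$ with $v_i(t)=v_i(t_i)$ would give a larger value of $U_i(t)-\tau t$. Let $r_i$ be the probability of reaching pen $i$, and let $r\le r_i$ be the probability of keeping no pen. Then
\[
\ALG=\sum_ir_i\,U_i(t_i)=\sum_ir_i\,\phi_i(\tau)+\tau\sum_ir_it_i\;\ge\;r\tau+(1-r)\tau=\tau .
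\]

For the benchmark, note that $U_i(t)\le\phi_i(\tau)+\tau\min\{t,1\}$ for all $t\ge0$. Letting $\eps\to0$ in the first inequality of \eqref{eq:key} gives
\[
V_i(\theta)\le\phi_i(\tau)+\tau\,\theta(1-\ln\theta)=\phi_i(\tau)+\tau\int_0^\theta\ln(1/q)\,dq .
\]
Sum this at the cutoffs of the rule that selects the fullest pen $i^*$ to get $\OPTV\le\tau+\tau\,\E\ln(1/q_{i^*})$. The variables $\ln(1/q_i)$ are independent standard exponentials, whose maximum has mean $H_n$. Hence $\OPTV\le(1+H_n)\tau$.
\end{proof}

This contains Theorem~10 of \citet{GH}, and proves the single-pen case of the conjecture in their Section~6 for both given and chosen orders.

\section{Conclusion}

Every logarithm above comes from differentiating $sV(\theta/s)$. Ironing is needed only to compete with the standard benchmark. We have not addressed the online conjecture for general matroids, or models in which the distributions are known only through samples.

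\begin{thebibliography}{99}

\bibitem[Alaei et al.(2012)]{AFHHM}
S.~Alaei, H.~Fu, N.~Haghpanah, J.~Hartline and A.~Malekian. Bayesian optimal auctions via multi- to single-agent reduction. \emph{EC}, 2012.

\bibitem[Bulow and Roberts(1989)]{BR}
J.~Bulow and J.~Roberts. The simple economics of optimal auctions. \emph{Journal of Political Economy} 97, 1989.

\bibitem[Ezra(2026)]{Ezra}
T.~Ezra. Money burning mechanism design: From welfare to surplus. arXiv:2608.01693, 2026.

\bibitem[Ezra et al.(2025)]{ESS}
T.~Ezra, D.~Schoepflin and A.~Shaulker. Multi-parameter mechanisms for consumer surplus maximization. \emph{STOC}, 2025. arXiv:2402.16972.

\bibitem[Feng et al.(2023)]{FHL}
Y.~Feng, J.~Hartline and Y.~Li. Simple mechanisms for non-linear agents. \emph{SODA}, 2023.

\bibitem[Fotakis et al.(2016)]{FTTZ}
D.~Fotakis, D.~Tsipras, C.~Tzamos and E.~Zampetakis. Efficient money burning in general domains. \emph{Theory of Computing Systems} 59, 2016.

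\bibitem[Ganesh and Hartline(2025)]{GH}
A.~Ganesh and J.~Hartline. Combinatorial pen testing (or consumer surplus of deferred-acceptance auctions). \emph{ITCS}, 2025. arXiv:2301.12462.

\bibitem[Hartline and Lucier(2010)]{HL}
J.~Hartline and B.~Lucier. Bayesian algorithmic mechanism design. \emph{STOC}, 2010.

\bibitem[Hartline and Roughgarden(2008)]{HR}
J.~Hartline and T.~Roughgarden. Optimal mechanism design and money burning. \emph{STOC}, 2008.

\bibitem[Hartline and Taggart(2019)]{HT}
J.~Hartline and S.~Taggart. Sample complexity for non-truthful mechanisms. \emph{EC}, 2019.

\bibitem[Milgrom and Segal(2014)]{MS}
P.~Milgrom and I.~Segal. Deferred-acceptance auctions and radio spectrum reallocation. \emph{EC}, 2014.

\bibitem[Myerson(1981)]{Mye}
R.~Myerson. Optimal auction design. \emph{Mathematics of Operations Research} 6, 1981.

\bibitem[Qiao and Valiant(2023)]{QV}
M.~Qiao and G.~Valiant. Online pen testing. \emph{ITCS}, 2023. arXiv:2210.00655.

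\bibitem[Samuel-Cahn(1984)]{SC}
E.~Samuel-Cahn. Comparison of threshold stop rules and maximum for independent nonnegative random variables. \emph{Annals of Probability} 12, 1984.

\end{thebibliography}
\end{document}
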